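\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
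\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\operatorname{id}}

\title{Topological $K$-theory and polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

Let $A$ be a smooth and proper DG algebra over $\CC$. Kaledin's
degeneration theorem \cite{ka} shows that the periodic cyclic
homology $HP_\bullet(A)$ carries a Hodge filtration of the expected
size. To obtain a Hodge structure, one also needs a lattice. The
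candidate proposed in \cite{kkp}, following To\"en, is topological
$K$-theory. It was constructed by Blanc \cite{bl} from families of
perfect $A$-modules parametrized by complex varieties, together with
a Chern character
$$
\operatorname{Ch}:K^{top}_\bullet(A) \otimes \CC \to HP_\bullet(A).
$$
The {\em lattice conjecture} says that this map is an isomorphism.

The conjecture is known for varieties \cite{bl}, for large classes of
stacks \cite{hlp,kh}, and for connective algebras \cite{ko}. For a
general $A$, there are two obstacles.
\begin{itemize}
\item Perfect modules form a higher stack with no coarse moduli space
  and no simple objects, so there is nothing to which one could
  reduce a computation of $K^{top}$.
\item The usual tools for computing $HP$, excision and nilpotent
  invariance, need connectivity, while $A$ may have cohomology in
  degrees of both signs.
\end{itemize}

In this paper, we remove both obstacles. For every smooth and proper
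$A$, we compute the two sides of the conjecture from a single tower
of ordinary finitely generated algebras. Replace $A$ by a suitable
free resolution. Then DG modules over $A$ concentrated in degrees
$[-n,n]$ are modules over an ordinary algebra $\Lambda_n$. Let $J_n
\subset \Lambda_n$ be the ideal of elements that vanish in all simple
representations of dimension at most $n$. We prove that
$$
HP_i(A) \cong \varprojlim HP^{red}_i(\Lambda_n), \qquad
\Hom(K^{top}_{-i}(A^o),\CC) \cong \varprojlim
HP^{red}_i(\Lambda_n/J_n),
$$
where $HP^{red}$ is obtained from $HP$ by removing $2n$ explicit even
classes. The transpose of the Chern character becomes the map induced
by the projections $\Lambda_n \to \Lambda_n/J_n$. Thus its kernel and
cokernel are measured exactly by the tower $HP_\bullet(J_n)$, and the
lattice conjecture for $A$ holds if and only if this tower is
pro-zero. This is Theorem~\ref{main.thm}.

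We do not prove that the tower is pro-zero, and so we fall short of
the conjecture itself. The first of the two isomorphisms can be read
as an unconditional version of it, in which families of $A$-modules
are allowed to have a non-commutative affine base. The second one
says precisely what is lost when the base has to be commutative.

\medskip

The second isomorphism rests on a general result,
Theorem~\ref{def.thm}. For any finitely generated algebra $\Lambda$,
the Bott-inverted deformation $K$-theory of $\Lambda$ is dual, over
$\CC$, to the periodic cyclic homology of its quotients satisfying a
polynomial identity. Deformation $K$-theory is due to Carlsson, and
our use of simple modules follows Lawson's analysis of its unitary
version \cite{la1,la2}. On the cyclic side, we rely on the work of
Kazhdan, Nistor and Schneider \cite{kns} and of Baum and Nistor
\cite{bn} on algebras finite over their centers. Maps from cyclic
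homology to the cohomology of representation schemes were studied in
\cite{bkr,gs}, and the case of a finite-dimensional algebra of finite
global dimension is in \cite{bl}. The first isomorphism uses
Beilinson's description of complexes by stupid filtrations, an
argument of Block \cite{blo} on filtered algebras, and the $K$-theory
class of the diagonal bimodule.

\medskip

Section~\ref{top.sec} recalls topological $K$-theory and restates the
conjecture in terms of a pairing. Section~\ref{ord.sec} deals with
ordinary algebras. Section~\ref{dg.sec} introduces the tower
$\Lambda_n$ and computes $K^{top}$. Section~\ref{hp.sec} computes the
periodic cyclic homology of the tower, and Section~\ref{main.sec}
compares the two answers.

\section{Topological $K$-theory.}\label{top.sec}

Everything is over $\CC$, and DG algebras are graded
cohomologically. We write $\Perf(A)$ for perfect right modules, $A^o$
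for the opposite algebra, and $K$ resp.\ $\KK$ for connective
resp.\ non-connective $K$-theory. Quotients of DG categories are
completed under direct summands. We treat $HP$ as a spectrum with
homotopy groups $HP_i$, and we put $\bH = HP(\CC)$.

\subsection{Realization.}

For a presheaf $F$ of spaces or spectra on affine schemes of finite
type, let $|F|$ be its topological realization, that is, the extension
by colimits of the functor of complex points. We use the following
facts from \cite{bl}. Realization is symmetric monoidal. It inverts
\'etale-local equivalences and $\mathbb{A}^1$-homotopy equivalences,
so that it sends a quotient stack to the Borel construction. It only
depends on the restriction of $F$ to smooth schemes. The realization
of the presheaf $R \mapsto K(R)$ is $ku$, and the Bott element $\beta
\in \pi_2(ku)$ comes from the map $\Sigma\Gm \to B\Gm \to K$. By
definition,
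$$
K^{top}(A) = |\KK(A \otimes -)|[\beta^{-1}].
$$

\begin{lemma}\label{conn.le}
The map $|K(A \otimes -)|[\beta^{-1}] \to K^{top}(A)$ is an
equivalence.
\end{lemma}

\begin{proof}
The cofiber of $K(A \otimes -) \to \KK(A \otimes -)$ has an
exhaustive filtration whose quotients $L$ are $K$-modules
concentrated in a single degree. Multiplication by $\beta$ on $|L|$
is the realization of a map $\Sigma\Gm \wedge L \to L$. The source is
concentrated in strictly higher degrees than the target, so this map
is null.
\end{proof}

\subsection{The pairing.}

For a smooth commutative algebra $R$, the Hochschild-Kostant-Rosenberg
and Grothendieck comparison theorems give a natural multiplicative
equivalence
\begin{equation}\label{per.eq}
HP(R) \cong \Map((\Spec R)(\CC),\bH).
\end{equation}
The Chern character therefore induces a ring map $ku \to \bH$, and it
sends $\beta$ to an invertible element. For a $ku$-module $X$, put
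$X^\vee = \Map_{ku}(X,\bH)$. Then
$$
\pi_iX^\vee = \Hom(\pi_{-i}X[\beta^{-1}],\CC).
$$
If $F$ is a presheaf of $K$-modules, then $|F|^\vee$ is the spectrum
of $K$-linear maps $F \to HP$ of presheaves on smooth affine schemes.

For a DG algebra $A$ and a small DG category $\D = \Perf(\D)$, let
$\Rep(A,\D)$ be the DG category of left $A$-modules in $\D$, or
equivalently, of functors $\Perf(A) \to \D$. We write $\Rep(A,R)$ if
$\D = \Perf(R)$. Evaluation gives a pairing
\begin{equation}\label{pair.eq}
HP(A) \otimes \KK(\Rep(A,\D)) \to HP(\D),
\end{equation}
natural in $A$ and $\D$. In particular, we have a map
\begin{equation}\label{chi.eq}
\chi:HP(A) \to |K(\Rep(A,-))|^\vee.
\end{equation}
Assume that $A$ is smooth and proper. Then $\Rep(A,\D) \cong
\Perf(A^o) \otimes \D$, the groups $HP_i(A)$ are finite-dimensional,
and the pairing between $HP(A)$ and $HP(A^o)$ is perfect
\cite{tv,sh}. Blanc's Chern character for $A^o$ is obtained from the
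maps
$$
\KK(A^o \otimes R) \to HP(A^o \otimes R) \cong HP(A^o) \otimes_\bH HP(R)
$$
by applying \eqref{per.eq}. So by Lemma~\ref{conn.le}, the map
\eqref{chi.eq} is its transpose, and the lattice conjecture for $A^o$
says that \eqref{chi.eq} is an equivalence.

\subsection{Deformation $K$-theory.}

For an ordinary algebra $\Lambda$ and a commutative algebra $R$, let
$\rep(\Lambda,R)$ be the exact category of left $\Lambda \otimes
R$-modules that are finitely generated and projective over $R$. The
{\em deformation $K$-theory} of $\Lambda$ is
$$
D(\Lambda) = |K(\rep(\Lambda,-))|.
$$
The pairing \eqref{pair.eq} gives a natural map $\chi:HP(\Lambda) \to
D(\Lambda)^\vee$. The next lemma is a version of an argument in
\cite{bl}.

\begin{lemma}\label{gp.le}
Let $\E(R) \subset \rep(\Lambda,R)$ be full subcategories closed under
extensions and base change, and let $i\E$ be the presheaf of their
groupoids of isomorphisms. Then $|K(\E)|$ is the group completion of
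the $E_\infty$-monoid $|i\E|$ with respect to direct sums.
\end{lemma}

\begin{proof}
Direct sums define a simplicial map from the bar construction of
$i\E$ to Waldhausen's construction $iS_\bullet\E$. In degree $m$,
this is the map $(i\E)^m \to iS_m\E$, and taking the subquotients of
a flag is a left inverse to it. The Rees construction turns a flag
over $R$ into a flag over $R[t]$, which is the original one at $t=1$
and the split one at $t=0$. So the map is an
$\mathbb{A}^1$-homotopy equivalence in each degree. It remains to
recall that realization commutes with colimits and finite products.
\end{proof}

\section{Ordinary algebras.}\label{ord.sec}

In this section, $\Lambda$ is a finitely generated algebra. For an
ideal $I \subset \Lambda$, we denote by $HP(\Lambda,I)$ the fiber of
$HP(\Lambda) \to HP(\Lambda/I)$, and by $D(\Lambda,I)$ the cofiber of
$D(\Lambda/I) \to D(\Lambda)$. We denote by $J_N(\Lambda)$ the
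intersection of the annihilators of all simple modules of dimension
at most $N$.

\subsection{Rank filtration.}

Let $M_d = M_d(\Lambda)$ be the realization of the stack of
$d$-dimensional $\Lambda$-modules, and let $\V$ be the tautological
vector bundle on it. Let $X_d = X_d(\Lambda)$ be the affine variety
of semisimple modules of dimension $d$, with its analytic topology,
and let $\pi:M_d \to X_d$ be the semisimplification map. Recall that
functions on $X_d$ are generated by traces \cite{pr2}, and that the
direct sum maps $X_d \times X_e \to X_{d+e}$ are finite. The derived
direct image $\pi_*\Q$ satisfies base change, and its stalk at a
semisimple module $V$ is
\begin{equation}\label{stalk.eq}
(\pi_*\Q)_V \cong C^\bullet(B\Aut(V),\Q).
\end{equation}
This holds for any quotient of an affine scheme by a reductive group,
and follows from Luna's slice theorem; see also \cite{ki}. In
particular, the powers of $c = c_1(\V)$ trivialize $\pi_*\Q$ over the
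open set of simple modules.

For an ideal $I$, let $j:U_d(I) \to X_d$ be the open set of simple
modules not annihilated by $I$.

\begin{lemma}\label{rank.le}
\begin{enumerate}
\item If $U_d(I)$ is empty for all $d$, then $D(\Lambda,I) \otimes \Q
  = 0$.
\item Assume that $U_d(I)$ is empty for $d \neq N$. Then
  $$
  \Sigma^\infty(M_N(\Lambda)/M_N(\Lambda/I)) \to D(\Lambda,I)
  $$
  is a rational equivalence, the rational cohomology of its source is
  $H^\bullet(X_N,j_!\Q)[c]$, and
  $$
  \dim \pi_iD(\Lambda,I)^\vee = \sum_{m \equiv i \bmod 2} \dim
  H^m(X_N,j_!\Q).
  $$
\item The map $\varinjlim D(\Lambda/J_N(\Lambda)) \to D(\Lambda)$ is
  a rational equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M = \coprod_{d \geq 0} M_d$ be any graded $E_\infty$-monoid with
$M_0$ a point. Let $\sk_dM$ be the graded monoid freely generated by
the partial monoid $M_{\leq d}$. The functor $\sk_d$ commutes with
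sifted colimits, and it sends the free monoid on $\coprod_{e \geq
  1}Y_e$ to the free monoid on $\coprod_{e \leq d}Y_e$. The group
completions of the monoids $\sk_dM$ form an exhaustive filtration of
the group completion of $M$. Its $d$-th quotient is
$$
Q_d = \operatorname{cofib}\big(\Sigma^\infty_+(\sk_{d-1}M)_d \to
\Sigma^\infty_+M_d\big),
$$
and $Q_d \otimes \Q$ is the weight $d$ part of the derived
indecomposables of the commutative algebra $C_\bullet(M,\Q)$. Both
claims are clear for free monoids, and follow in general by taking a
free simplicial resolution. Thus the rational dual of $Q_d$ is the
weight $d$ part of the Harrison complex of the coalgebra
$C^\bullet(M,\Q)$. It is built from the first $d$ tensor powers by
taking cones and invariants under symmetric groups.

By Lemma~\ref{gp.le}, this applies to $D(\Lambda)$. Here the Harrison
complex can be localized over $X = \coprod X_d$. Indeed, complexes of
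sheaves on $X$ that are bounded below and have constructible
cohomology form a symmetric monoidal $\infty$-category under
convolution, and $\pi_*\Q$ is a cocommutative coalgebra in it. Let
$\mathcal{P}_d$ be its Harrison complex on $X_d$, with its natural
map to $\pi_*\Q$. Taking global sections is an exact symmetric
monoidal functor, so $R\Gamma(X_d,\mathcal{P}_d)$ is dual to
$Q_d$. Since the direct sum maps are finite, taking all stalks is an
exact symmetric monoidal functor to complexes graded by the discrete
monoid $X$. This monoid is freely generated by the simple modules
$S$. By \eqref{stalk.eq}, the homology of the algebra dual to the
coalgebra of stalks is
$$
\bigotimes_S \Big(\bigoplus_{m \geq 0} H_\bullet(BGL_m,\Q)\Big) =
\bigotimes_S \operatorname{Sym} H_\bullet(B\Gm,\Q).
$$
This is a free commutative algebra whose generators sit at the simple
modules. Hence $\mathcal{P}_d \to \pi_*\Q$ is an isomorphism at simple
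modules, and all other stalks of $\mathcal{P}_d$ vanish.

We apply this to $\Lambda$ and to $\Lambda/I$. It follows that the
$d$-th quotient of $D(\Lambda,I)$ has rational dual
$R\Gamma(X_d,j_!j^*\pi_*\Q)$. This proves (i). It also proves (iii),
since $U_d(J_N(\Lambda))$ is empty for $d \leq N$.

In (ii), only the $N$-th quotient is left, and the complement of
$X_N(\Lambda/I)$ in $X_N$ is exactly $U_N(I)$. By \eqref{stalk.eq},
the complexes $\pi_*\Q$ for $\Lambda$ and for $\Lambda/I$ have the
same stalks along $X_N(\Lambda/I)$. Therefore the cohomology of the
pair $(M_N(\Lambda),M_N(\Lambda/I))$ is also
$$
H^\bullet(X_N,j_!j^*\pi_*\Q) = H^\bullet(X_N,j_!\Q)[c].
$$
Finally, $\beta$ acts on the homology of this pair through the action
of $B\Gm$ by tensor products. This action is trivial on $X_N$, and it
sends $c$ to $c+Nx$, where $x$ generates $H^2(B\Gm)$. So the
transpose of $\beta$ is $\pm N\partial/\partial c$. Hence
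$\pi_\bullet D(\Lambda,I) \otimes \Q$ is a free $\Q[\beta]$-module
whose space of generators is dual to $H^\bullet(X_N,j_!\Q)$.
\end{proof}

\subsection{Polynomial identities.}

We need the following facts on finitely generated algebras satisfying
a polynomial identity (PI algebras), and on periodic cyclic homology.
\begin{itemize}
\item[(P1)] Semiprime ideals in a finitely generated PI algebra
  satisfy the ascending chain condition, so that there are finitely
  many minimal primes \cite{pr1}. Their intersection is nilpotent
  \cite{br}.
\item[(P2)] A prime finitely generated PI algebra
  $\overline{\Lambda}$ is an order in a central simple algebra of
  some degree $N$. Let $Z$ be the algebra generated by the reduced
  traces of its elements, and let $\Lambda' = Z\overline{\Lambda}$ be
  the trace ring. Then $Z$ is finitely generated, $\Lambda'$ is a
  finite $Z$-module, and $\overline{\Lambda}$ contains a non-zero
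  ideal of $\Lambda'$ \cite[Section 13.9]{mr}. In characteristic $0$,
  $Z$ is the center of $\Lambda'$.
\item[(H1)] $HP$ is unchanged by nilpotent extensions, and by passing
  from a DG algebra concentrated in degrees $\leq 0$ to its $H^0$. A
  derivation acts on $HP$ by zero \cite{go}.
\item[(H2)] $HP(\Lambda,I)$ only depends on the non-unital algebra
  $I$ \cite{cq}. We also denote it by $HP(I)$.
\item[(H3)] The equivalence \eqref{per.eq} extends to all finitely
  generated commutative algebras \cite{ft}.
\item[(H4)] Let $Z$ be finitely generated and commutative, and let
  $f:I_1 \to I_2$ be a map of possibly non-unital $Z$-algebras that
  are finite $Z$-modules. Assume that the preimage of each primitive
  ideal of $I_2$ lies in a unique primitive ideal of $I_1$, and that
  this defines a bijection of primitive spectra. Then $f$ induces an
  equivalence on $HP$ \cite{bn}.
\end{itemize}

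\begin{prop}\label{pi.prop}
For a finitely generated PI algebra $\Lambda$, the groups
$HP_i(\Lambda)$ are finite-dimensional, and $\chi:HP(\Lambda) \to
D(\Lambda)^\vee$ is an equivalence.
\end{prop}

\begin{proof}
Both sides are invariant under nilpotent extensions, by (H1) and
Lemma~\ref{rank.le}~(i). By (P1) and noetherian induction, we may
assume that $\Lambda$ is non-zero and semiprime, and that the claim
holds for all its proper quotients. It then suffices to prove the
relative claim for one non-zero ideal $I$.

Let $\mathfrak{p}$ be a minimal prime, and let $\mathfrak{k}$ be the
intersection of the other ones. Then $\mathfrak{k}$ maps
isomorphically onto a non-zero ideal of $\overline{\Lambda} =
\Lambda/\mathfrak{p}$. Take $N$, $Z$, $\Lambda'$ and a common ideal
$\mathfrak{c} \neq 0$ as in (P2). The product
$\mathfrak{c}\mathfrak{k}\mathfrak{c}$ is a non-zero ideal of
$\Lambda'$ contained in $\mathfrak{k}$. It contains a non-zero $a \in
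Z$, and we may choose $a$ so that $\Lambda'[a^{-1}]$ is an Azumaya
algebra over $Z[a^{-1}]$. Put $I = a\Lambda'$. This is an ideal both
in $\Lambda'$ and in $\Lambda$. By (H2) and (H4), we have
equivalences
\begin{equation}\label{exc.eq}
HP(\Lambda,I) \xrightarrow{\ \sim\ } HP(\Lambda',I)
\xleftarrow{\ \sim\ } HP(Z,aZ).
\end{equation}
Let $S = (\Spec Z)(\CC)$, and let $S_0 \subset S$ be the zero set of
$a$. By (H3), the homotopy groups in \eqref{exc.eq} are the even and
odd parts of $H^\bullet(S,S_0;\CC)$.

The algebras $\Lambda$ and $\Lambda'$ have the same simple modules
not annihilated by $I$, namely the simple $I$-modules. These are the
simple $\Lambda'[a^{-1}]$-modules. They have dimension $N$ and are
parametrized by $S \setminus S_0$. So Lemma~\ref{rank.le}~(ii)
applies to both algebras. The reduced trace defines maps
$$
S \to X_N(\Lambda') \to X_N(\Lambda).
$$
The first map and the composition are closed embeddings, since $Z$ is
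generated by traces of elements of $\Lambda$. In both cases, the
image of $S \setminus S_0$ is $U_N(I)$. Therefore
$H^\bullet(X_N,j_!\Q) = H^\bullet(S,S_0;\Q)$ in both cases, compatibly
with restriction of modules. We conclude that $D(\Lambda',I) \to
D(\Lambda,I)$ is a rational equivalence, and that the source and the
target of
\begin{equation}\label{rel.eq}
HP_i(Z,aZ) \cong HP_i(\Lambda',I) \xrightarrow{\ \chi\ }
\pi_iD(\Lambda',I)^\vee
\end{equation}
have the same finite dimension.

It remains to check that \eqref{rel.eq} is injective. Let $\N$ be the
closed substack of $N$-dimensional $\Lambda'$-modules on which $Z$
acts by scalars. It has a map $\rho:\N \to \Spec Z$, and we let $\N_0
\subset \N$ be the locus where $a=0$. The coarse moduli space of $\N$
is a closed subset of $X_N(\Lambda')$ that contains $S$, and $\rho$
retracts it onto $S$. Its part where $a \neq 0$ is $U_N(I)$. By base
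change,
$$
H^\bullet(|\N|,|\N_0|) = H^\bullet(S,S_0)[c],
$$
and $\rho^*$ is the inclusion of the constants. In particular, it is
injective. For an $R$-point of $\N$, the functor $\Perf(Z) \to
\Perf(\Lambda') \to \Perf(R)$ is $P \mapsto \rho^*P \otimes
\V$. Hence the composition of \eqref{rel.eq} with the restriction to
the pair $(|\N|,|\N_0|)$ is
$$
\alpha \mapsto \rho^*\alpha \cdot \ch(\V).
$$
Since $\ch(\V) = N + \dots$ is invertible, this map is injective.
\end{proof}

\begin{theorem}\label{def.thm}
For any finitely generated algebra $\Lambda$, the maps $\chi$ induce
isomorphisms
$$
\varprojlim_N HP_i(\Lambda/J_N(\Lambda)) \cong
\Hom(\pi_{-i}D(\Lambda)[\beta^{-1}],\CC), \qquad i \in \Z.
$$
\end{theorem}

\begin{proof}
The algebra $\Lambda/J_N(\Lambda)$ embeds into a product of matrix
algebras of size at most $N$, so it is a PI algebra. Combine
Proposition~\ref{pi.prop} with Lemma~\ref{rank.le}~(iii). There is no
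$\lim^1$-term, since the groups in the tower are finite-dimensional.
\end{proof}

\section{DG modules of bounded amplitude.}\label{dg.sec}

\subsection{Cellular models.}

\begin{defn}
A DG algebra $A$ is {\em cellular} if it is free as a graded algebra
on a finite or infinite sequence of homogeneous generators
$x_1,x_2,\dots$, each $dx_\alpha$ lies in the subalgebra generated by
the previous generators, and for every $m$, only finitely many
generators have degree $\geq m$.
\end{defn}

\begin{lemma}\label{cell.le}
Every smooth and proper DG algebra is quasiisomorphic to a cellular
one.
\end{lemma}

\begin{proof}
By \cite{tv}, such an algebra is a homotopy retract of a cellular
algebra $A'$ with finitely many generators. By \cite[Section
  4.4.5]{lu}, it is then the homotopy colimit of a diagram with the
value $A'$, indexed by a simplicial set with one non-degenerate
simplex in each dimension. The $m$-th step in the skeletal filtration
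of this colimit is a pushout of $A' \otimes \partial\Delta^m \to A'
\otimes \Delta^m$, where the tensor product is taken in the
$\infty$-category of DG algebras. By induction on the generators of
$A'$, this map attaches one generator of degree $|x|-m$ for each
generator $x$ of $A'$.
\end{proof}

For the rest of the paper, $A$ is a cellular DG algebra.

\begin{lemma}\label{aff.le}
Let $V$ be a finite-dimensional acyclic complex. Then the scheme
$Z_V$ of DG algebra maps $A \to \End(V)$ is an affine space.
\end{lemma}

\begin{proof}
Choose a contracting homotopy $h$ of $\End(V)$. Once the map is
defined on the generators preceding $x_\alpha$, the image $f$ of
$dx_\alpha$ is a cycle. The possible images of $x_\alpha$ are then
$h(f)+z$, where $z$ is an arbitrary cycle of degree $|x_\alpha|$. For
almost all $\alpha$, the space of such cycles is zero.
\end{proof}

\subsection{The tower.}

For $n \geq 2$, let $\Lambda_n$ be the algebra generated by
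orthogonal idempotents $e_i$, $|i| \leq n$, with sum $1$, and by
elements $\delta$ and $x_\alpha$, subject to the relations
$$
\delta e_i = e_{i+1}\delta, \quad x_\alpha e_i =
e_{i+|x_\alpha|}x_\alpha, \quad \delta^2=0, \quad \delta x_\alpha -
(-1)^{|x_\alpha|}x_\alpha\delta = dx_\alpha.
$$
Here $i$ runs over all integers, and $e_i=0$ for $|i| > n$. The
generators $x_\alpha$ of degree less than $-2n$ vanish, so
$\Lambda_n$ is finitely generated. Left $\Lambda_n$-modules are the
same thing as left DG $A$-modules concentrated in degrees
$[-n,n]$. We put $J_n = J_n(\Lambda_n)$. The projection
$\Lambda_{n+1} \to \Lambda_n$ sends $J_{n+1}$ into $J_n$.

In particular, $\Lambda_n = \bigoplus e_i\Lambda_n$ is itself a DG
$A$-module, and it is a bounded complex of projective right
$\Lambda_n$-modules. It defines a functor $\Perf(A) \to
\Perf(\Lambda_n)$, and we obtain compatible maps
$$
c_n:HP(A) \to HP(\Lambda_n).
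$$
By Lemma~\ref{aff.le}, the complex $\CC \xrightarrow{\id} \CC$ placed
in degrees $i$, $i+1$ admits a structure of a DG $A$-module. Choose
one and denote it by $S_i$. Pairing with $S_i$, $-n \leq i < n$, gives
a map
$$
\ev:HP(\Lambda_n) \to \bH^{\oplus 2n}.
$$
It only depends on the composition factors of the modules $S_i$, so
it factors through $HP(\Lambda_n/J_n)$. It is surjective on homotopy
groups, as one sees by evaluating it on the idempotents $e_j$.

\begin{defn}
The groups $HP^{red}_i(\Lambda_n)$ and $HP^{red}_i(\Lambda_n/J_n)$
are the kernels of $\ev$ on $HP_i(\Lambda_n)$ and
$HP_i(\Lambda_n/J_n)$.
\end{defn}

Since the modules $S_i$ are acyclic, $c_n$ takes values in
$HP^{red}_\bullet(\Lambda_n)$.

\subsection{$K$-theory.}

Let $\A(R) = \bigcup_n \rep(\Lambda_n,R)$. This is the exact category
of DG $A \otimes R$-modules that are bounded complexes of finitely
generated projective $R$-modules. Let $\A^{ac}(R) \subset \A(R)$ be
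the subcategory of acyclic ones.

\begin{lemma}\label{strict.le}
There is a natural cofiber sequence of $K(R)$-modules
$$
K(\A^{ac}(R)) \to K(\A(R)) \to K(\Rep(A,R)).
$$
\end{lemma}

\begin{proof}
Quasiisomorphisms make $\A(R)$ a Waldhausen category with the usual
cylinders. By the fibration theorem \cite{wa}, the cofiber of the
first map is the $K$-theory of this Waldhausen category. By the
derived invariance of $K$-theory \cite{ci}, it remains to show that
its homotopy category is equivalent to that of $\Rep(A,R)$.

The underlying complex of an object of $\Rep(A,R)$ is quasiisomorphic
to a bounded complex $V$ of finitely generated projective
$R$-modules. Since $A$ is cofibrant, the action is represented by a
DG algebra map $A \to \End_R(V)$. So the functor is essentially
surjective.

The kernel of the multiplication map $A \otimes A \to A$ is a
semifree bimodule. Hence for $V,V' \in \A(R)$, the derived $\Hom$
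from $V$ to $V'$ is the homotopy fiber of the map
$$
\Hom_R(V,V') \to \operatorname{Der}(A,\Hom_R(V,V')).
$$
A cocycle of degree $1$ in this fiber is an upper triangular DG
module structure on $V' \oplus V$. Thus every morphism $V \to V'[1]$
is the class of a short exact sequence in $\A(R)$, and the functor is
full. Finally, a full triangulated functor that annihilates no
non-zero object is faithful.
\end{proof}

\begin{prop}\label{k.prop}
For any cellular $A$, there are isomorphisms
$$
\pi_i|K(\Rep(A,-))|^\vee \cong \varprojlim
HP^{red}_i(\Lambda_n/J_n)
$$
that identify the map \eqref{chi.eq} with the map induced by the maps
$c_n$.
\end{prop}

\begin{proof}
An acyclic bounded complex of vector bundles is Zariski-locally
constant. So the stack $i\A^{ac}$ is the disjoint union of the
quotients $[Z_V/\Aut(V)]$ over the isomorphism classes of
finite-dimensional acyclic complexes $V$. The group $\Aut(V)$ is a
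unipotent extension of $\prod_i GL(\delta V^i)$. By
Lemmas~\ref{aff.le} and~\ref{gp.le}, the exact functors $V \mapsto
\delta V^i$ induce an equivalence $|K(\A^{ac})| \cong \bigoplus_{i
  \in \Z} ku$, and the summands are generated by the classes of the
modules $S_i$.

Next, $|K(\A)| = \varinjlim D(\Lambda_n)$. By Theorem~\ref{def.thm}
and cofinality, we have $\pi_i|K(\A)|^\vee \cong \varprojlim
HP_i(\Lambda_n/J_n)$. The map from this group to
$\pi_i|K(\A^{ac})|^\vee$ is the limit of the maps $\ev$. It is
surjective, being a limit of surjections of finite-dimensional
spaces. By Lemma~\ref{strict.le}, its kernel is
$\pi_i|K(\Rep(A,-))|^\vee$. The last claim holds because for any $V
\in \rep(\Lambda_n,R)$, the DG $A$-module $\Lambda_n
\otimes_{\Lambda_n} V$ is $V$.
\end{proof}

\section{Cyclic homology of the tower.}\label{hp.sec}

\subsection{Filtered modules.}

For a complex $V$, let $\sigma^{\geq i}V$ be the subcomplex of terms
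of degree $\geq i$. Let $\R$ be the DG category with objects $P_i$,
$i \in \Z$, and with
$$
\R(P_i,P_j) = \sigma^{\geq j-i}A,
$$
the composition being the product in $A$. The unit of $A$ gives maps
$\tau:P_{i+1} \to P_i$. For a left $\R$-module $F$, we write $F^i =
F(P_i)$, and we think of $F$ as a filtered $A$-module. A left DG
$A$-module $V$ gives the $\R$-module $\sigma V$ with $(\sigma V)^i =
\sigma^{\geq i}V$. It also gives the {\em constant} $\R$-module with
$F^i=V$. The latter construction has a derived left adjoint $\tot F =
\varinjlim_{i \to -\infty} F^i$.

Put $G_i = \Cone(\tau:P_{i+1} \to P_i)[i]$, so that $(\sigma V)(G_i)
\cong V^i$ is concentrated in degree $0$. Define
\begin{align*}
\C_n &= \Perf(\R)/\langle P_i,\ i > n;\ \ G_i,\ i < -n \rangle,\\
\C^{ac}_n &= \C_n/\langle P_{-n} \rangle = \Perf(\R)/\langle P_i,\ i >
n \text{ or } i \leq -n\rangle.
\end{align*}
A functor $\C_n \to \D$ is an $\R$-module $F$ in $\D$ such that $F^i
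= 0$ for $i > n$ and $F^i \cong \tot F$ for $i \leq -n$. It factors
through $\C^{ac}_n$ if and only if $\tot F=0$. Applying $\tot$ to the
identity functor of $\C_n$, we obtain an object of $\Rep(A,\C_n)$,
that is, a functor
$$
\iota_n:\Perf(A) \to \C_n.
$$
Its composition with the projection to $\C^{ac}_n$ is zero.

\begin{lemma}\label{heart.le}
The functor $\C_n \to \Perf(\Lambda_n)$ defined by the $\R$-module
$\sigma\Lambda_n$ induces an equivalence on $HP$, and it identifies
$HP(\iota_n)$ with $c_n$.
\end{lemma}

\begin{proof}
Let $\Lambda_\infty$ be the linear category with the set of objects
$\Z$ whose left modules are DG $A$-modules. Thus $\Lambda_\infty(j,i)
= W_j^i$, where $W_j = Av \oplus A\delta v$ is the DG module freely
generated by an element $v$ of degree $j$. By the definition of
$G_j$, the left $\R$-module $\Hom(G_j,-)$ is $\sigma W_j$. So
$\Hom(G_j,G_i) \cong W_j^i$ is concentrated in degree $0$, and the
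objects $G_i$ span a full subcategory equivalent to $\Lambda_\infty$.

Restriction to this subcategory presents the derived category of left
$\Lambda_\infty$-modules as the quotient of that of left $\R$-modules
by the constant modules. These are generated by the constant module
$A = \varinjlim_{i \to \infty}\R(P_i,-)$. Their right orthogonal
therefore consists of the modules $F$ with $\operatorname{holim}_{i
  \to \infty}F^i=0$, and restriction is an equivalence on this
orthogonal. Such a module vanishes on $G_i$ for all $|i| > n$ if and
only if it is a module over $\C_n$.

Hence $\C_n$ is Morita-equivalent to the DG quotient of
$\Lambda_\infty$ by the objects $i$ with $|i| > n$. This quotient is
obtained by adjoining contracting homotopies of degree $-1$. It is
concentrated in degrees $\leq 0$, and its $H^0$ is $\Lambda_n$. Now
apply (H1). The last claim holds since $\tot\sigma\Lambda_n =
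\Lambda_n$.
\end{proof}

We will need a presentation of $\R$. Let $\R_0 \subset \R$ be the
subcategory generated by the maps $\tau$. It is the free linear
category on these maps. For a generator $x_\alpha$ of degree $s$, let
$N_\alpha$ be the invertible $\R_0$-bimodule given by
\begin{equation}\label{N.eq}
N_\alpha(P_i,P_j) = \R_0(P_{i+s},P_j)[-s].
\end{equation}
A monomial in the generators lies in $\R(P_i,P_j)$ if and only if its
degree is at least $j-i$. So as a graded category, $\R$ is the tensor
category over $\R_0$ of the bimodule $N = \bigoplus_\alpha N_\alpha$.

\subsection{Acyclic modules.}

The following is the counterpart of Lemma~\ref{aff.le} in cyclic
homology.

\begin{lemma}\label{ac.le}
The $\bH$-module $HP(\C^{ac}_n)$ is free on the classes of the
objects $P_i$, $-n < i \leq n$.
\end{lemma}

\begin{proof}
First assume that $A$ has zero differential. We claim that then
\begin{equation}\label{bound.eq}
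HH_m(\C^{ac}_n) = 0, \qquad m > 2n+2.
\end{equation}
Let $\B$ be the DG quotient of $\R_0$ by the objects $P_i$ with $i >
n$ or $i \leq -n$. No morphism between the remaining objects passes
through these, so $\B$ is equivalent to the full subcategory of
$\R_0$ on $P_i$, $-n < i \leq n$. By the universal properties,
$\C^{ac}_n$ is Morita-equivalent to the derived tensor category over
$\B$ of the bimodule $\overline{N} = \bigoplus \overline{N}_\alpha$
obtained from $N$ by derived base change. Its Hochschild complex is
the sum of $HH(\B)$ and of the cones of certain endomorphisms of the
complexes $HH(\B,\overline{N}^{\otimes w})$, $w \geq 1$. The category
$\B$ is a path category, so it has a bimodule resolution of length
$1$. Thus it suffices to prove that all the bimodules
$\overline{N}^{\otimes w}$ lie in homological degrees $\leq 2n$.

Let $F$ be a left $\B$-module, extended by zero to all integers, and
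let $s = |x_\alpha|$. By \eqref{N.eq}, we have
$$
(\overline{N}_\alpha \otimes_\B F)^j = \Cone(F^{n+1-s} \to
F^{j-s})[-s], \qquad -n < j \leq n.
$$
For $-n \leq a < b \leq n$, let $I(a,b)$ be the interval module equal
to $\CC$ for $a < j \leq b$ and to $0$ elsewhere. The formula shows
that $\overline{N}_\alpha \otimes_\B I(a,b)$ is either zero, or
$$
I(\max(a+s,-n),b+s)[-s], \qquad\text{or}\qquad I(-n,a+s)[1-s].
$$
So $I(a,b)[h]$ goes to zero or to some $I(a',b')[h']$ with $h'+b'
\leq h+b$. The free modules are the intervals $I(-n,b)$, and $b'$
always lies between $-n$ and $n$. Therefore the shift never exceeds
$2n$, however many times we tensor. This proves \eqref{bound.eq}.

In general, assign positive integer weights to the generators, so
that the weight of $x_\alpha$ exceeds the weights of all the
monomials in $dx_\alpha$. This defines an increasing filtration on
$\R$ whose associated graded quotient is $\R$ with zero differential.
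By localization \cite{ke}, the mixed complex $C$ of $\C^{ac}_n$ is
the cone of the map from the mixed complex of a full subcategory of
$\R$ to that of $\R$. So it has an exhaustive filtration $C_0 \subset
C_1 \subset \cdots$, and $\bigoplus C_w/C_{w-1}$ is the mixed complex
considered above. By \eqref{bound.eq}, all the complexes $C_w$ have
no homology in degrees $> 2n+2$.

The periodic complex of a mixed complex involves infinite products
only in the direction of high homological degrees. It therefore
commutes with filtered colimits of mixed complexes whose homology is
uniformly bounded in this direction, and $HP(C) = \varinjlim
HP(C_w)$. The weight derivation acts on $HP(C_w/C_{w-1})$ by $w$, and
it acts by zero by the homotopy formula behind (H1). Hence
$HP(C_w/C_{w-1})=0$ for $w > 0$, and $HP(C) = HP(C_0) = HP(\B)$.
\end{proof}

Denote by $L_n$ the fiber of the map $HP(\C_n) \to HP(\C^{ac}_n)$. By
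Lemma~\ref{ac.le}, this map is surjective on homotopy groups. The
module $\sigma S_i$ is one-dimensional at $P_{i+1}$ and acyclic at
all other $P_j$. So pairing with these modules identifies
$HP(\C_n^{ac})$ with $\bH^{\oplus 2n}$, and Lemma~\ref{heart.le}
gives
\begin{equation}\label{L.eq}
\pi_iL_n \cong HP_i^{red}(\Lambda_n) \subset HP_i(\C_n).
\end{equation}

\subsection{The diagonal.}

Now assume that $A$ is smooth and proper. For a small DG category $\D
= \Perf(\D)$, consider the full subcategories
$$
\F(\D) = \bigcup_n \Fun(\C_n,\D), \qquad \F^{ac}(\D) = \bigcup_n
\Fun(\C^{ac}_n,\D)
$$
in the derived DG category of $\R$-modules in $\D$.

\begin{lemma}\label{loc.le}
The functor $\tot$ induces an equivalence $\F(\D)/\F^{ac}(\D) \cong
\Rep(A,\D)$.
\end{lemma}

\begin{proof}
Let $c \geq 0$ be an upper bound for the degrees of the generators
$x_\alpha$. The kernel of $\R \otimes_{\R_0} \R \to \R$ has an
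exhaustive filtration with quotients $\R \otimes_{\R_0} N_\alpha
\otimes_{\R_0} \R$, and $\R_0$ is free on the maps $\tau$. So for two
$\R$-modules $F$, $W$ in $\D$, the complex $\Hom_\R(F,W)$ is built by
homotopy limits from the complexes $\Hom_\D(F^i,W^j)$ with $j \leq
i+c$. In particular, it vanishes if $F^i=0$ for $i > n$ and $W^j=0$
for $j \leq n+c$.

Take $F,F' \in \Fun(\C_n,\D)$, and let $F'(r)$ be given by $F'(r)^i =
F'^{i-r}$. The maps $\tau$ give morphisms $F'(r) \to F'(r+1)$ with
cones in $\F^{ac}(\D)$. The natural map from $F'(r)$ to the constant
module $\tot F'$ is an isomorphism at $P_j$ for $j \leq r-n$. By the
vanishing above and by adjunction,
$$
\Hom_\R(F,F'(r)) \cong \Hom_A(\tot F,\tot F'), \qquad r \geq 2n+c.
$$
Hence the ind-object $\{F'(r)\}$ is right orthogonal to $\F^{ac}(\D)$,
so that it computes morphisms to $F'$ in the quotient, and $\tot$ is
fully faithful on the quotient.

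Since $A$ is smooth and proper, $\Rep(A,\D) = \Perf(A^o) \otimes \D$
is generated as a thick subcategory by the objects $A \otimes X$, $X
\in \D$. As in the proof of Lemma~\ref{strict.le}, the module $A$ is
quasiisomorphic to a finite-dimensional DG module $V$. Then $\sigma V
\otimes X$ lies in $\F(\D)$, and $\tot(\sigma V \otimes X) \cong A
\otimes X$.
\end{proof}

\begin{prop}\label{hp.prop}
If $A$ is smooth and proper, then the maps $c_n$ define an
isomorphism of pro-vector spaces $HP_i(A) \cong
\{HP_i^{red}(\Lambda_n)\}$ for every $i$.
\end{prop}

\begin{proof}
Let $Q_n(\D)$ be the cofiber of $\KK(\Fun(\C_n^{ac},\D)) \to
\KK(\Fun(\C_n,\D))$. Non-connective $K$-theory is localizing and
commutes with filtered colimits, so Lemma~\ref{loc.le} gives an
equivalence
\begin{equation}\label{colim.eq}
\tot:\varinjlim Q_n(\D) \cong \KK(\Rep(A,\D)).
\end{equation}
Evaluation of functors defines pairings $\langle -,- \rangle:L_n
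\otimes Q_n(\D) \to HP(\D)$. They are natural in $\D$ and compatible
with the transition maps. The functor $\iota_n$ induces a map
$\iota_{n*}:HP(A) \to L_n$, and since $\tot$ is restriction along
$\iota_n$, we have
$$
\langle \iota_{n*}\alpha,q \rangle = \langle \alpha,\tot q \rangle,
$$
where the right-hand side is the pairing \eqref{pair.eq}.

Take $\D = \Perf(A)$. By \eqref{colim.eq}, the class of the identity
functor, that is, of the diagonal bimodule, lifts to an element $q
\in \pi_0Q_m(\Perf(A))$ for some $m$. For $n \geq m$, it defines
compatible maps
$$
r_n = \langle -,q \rangle:\pi_iL_n \to HP_i(A),
$$
and we have $r_n \circ \iota_{n*} = \id$.

Now take $\D = \C_n$. Consider the image of $q$ in $\pi_0Q_m(\C_n)$
under $\iota_n$, and the class of the identity functor in
$\pi_0Q_n(\C_n)$. Both go to the class of $\iota_n$ under
\eqref{colim.eq}. Hence they coincide in $\pi_0Q_{n'}(\C_n)$ for some
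$n' \geq n,m$. Pairing with $\pi_iL_{n'}$, we see that the transition
map $\pi_iL_{n'} \to HP_i(\C_n)$ equals $\iota_{n*} \circ r_{n'}$. By
\eqref{L.eq}, the maps $\iota_{n*}$ and $r_n$ are thus mutually
inverse maps of pro-objects, and by Lemma~\ref{heart.le}, $\iota_{n*}
= c_n$.
\end{proof}

\section{Comparison.}\label{main.sec}

By Lemma~\ref{cell.le}, any smooth and proper DG algebra may be
assumed to be cellular, so the following applies to all of them.

\begin{theorem}\label{main.thm}
Let $A$ be a smooth and proper cellular DG algebra over $\CC$. Then
there are isomorphisms
$$
HP_i(A) \cong \varprojlim HP^{red}_i(\Lambda_n), \qquad
\Hom(K^{top}_{-i}(A^o),\CC) \cong \varprojlim
HP^{red}_i(\Lambda_n/J_n)
$$
under which the transpose $\chi$ of the Chern character is induced by
the projections $\Lambda_n \to \Lambda_n/J_n$. It fits into a long
exact sequence
$$
\cdots \to \varprojlim HP_i(J_n) \to HP_i(A) \xrightarrow{\ \chi\ }
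\Hom(K^{top}_{-i}(A^o),\CC) \to \varprojlim HP_{i-1}(J_n) \to \cdots.
$$
The lattice conjecture holds for $A^o$ if and only if for every $n$,
there exists $n' \geq n$ such that the map $HP_\bullet(J_{n'}) \to
HP_\bullet(J_n)$ is zero.
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{hp.prop},
Proposition~\ref{k.prop} and Lemma~\ref{conn.le}. The map $\ev$ is
surjective and factors through $HP(\Lambda_n/J_n)$, so (H2) gives a
long exact sequence of towers
$$
\cdots \to HP_i(J_n) \to HP^{red}_i(\Lambda_n) \to
HP^{red}_i(\Lambda_n/J_n) \to HP_{i-1}(J_n) \to \cdots.
$$
By Propositions~\ref{hp.prop} and~\ref{pi.prop}, the two towers in
the middle are pro-isomorphic to towers of finite-dimensional
spaces. This property is stable under kernels, cokernels and
extensions, so the towers $HP_i(J_n)$ have it too. On such towers,
the inverse limit is exact, and it vanishes only if the tower is
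pro-zero.
\end{proof}

\begin{corr}
The dimensions of the spaces $K^{top}_i(A) \otimes \Q$, and those of
the kernel and the cokernel of the Chern character, do not change if
a smooth and proper DG algebra $A$ is conjugated by an automorphism
of the field $\CC$.
\end{corr}

\begin{proof}
The towers in Theorem~\ref{main.thm} and the maps between them are
defined without using the topology of $\CC$.
\end{proof}

\begin{remark}
The vanishing required in Theorem~\ref{main.thm} is not a property of
arbitrary finitely presented algebras. For the Weyl algebra
$\Lambda$, we have $J_N(\Lambda) = \Lambda$ for all $N$, while
$HP(\Lambda) \cong \bH$. A proof of the lattice conjecture along
these lines has to use that the algebras $\Lambda_n$ come from a
smooth and proper DG algebra.
\end{remark}

\end{document}
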